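# A short proof of the classification of thin locally finite modules over quantum toroidal $\mathfrak{gl}_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freitas and Mukhin proved that every nontrivial irreducible thin locally finite module over quantum toroidal $\mathfrak{gl}_n$, $n\ge3$, is a tensor product of shifted chain modules, uniquely up to the order of the factors. We give a short proof. Its main step is a direct argument that such a module is determined by any one of its $\ell$-weights. We also construct the modules directly.

## 1. Introduction

A module over a quantum affine or toroidal algebra is *thin* if the Cartan currents act diagonally with simple spectrum. The finite-dimensional theory in types A and B is due to Nazarov–Tarasov [NT], Mukhin–Young [MY] and Brito–Mukhin [BM]. Families of thin toroidal modules were constructed in [FJMM], [Ma] and [JM].

The classification of irreducible thin locally finite toroidal modules is due to Freitas and Mukhin [FM, Theorem 5.13]. Theirs is the only earlier proof we know. It has four stages:

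1. Describe the $\ell$-weights by non-intersecting paths, starting from the classification of tame $U_q\widehat{\mathfrak{sl}}_2$-modules.
2. Construct chain modules inside tensor products of Fock and vector representations, or by formulas modelled on [JM].
3. Classify linked pairs of chain modules and study their extensions, to rule out irreducible modules with larger $q$-characters.
4. Prove that the graph of a chain module is "square generated" by a spanning tree, to show that the $q$-character determines the module.

**What is new.** The theorem is the same, and the proof is simplified in three ways.

- Stages 3 and 4, that is, all of [FM, §§5.1–5.3], are replaced by Proposition 3. Its proof is a short induction on words and uses no path combinatorics.
- The classification of tame $U_q\widehat{\mathfrak{sl}}_2$-modules is replaced by a short extremal argument (Lemma 2).
- One formula with finite products constructs all the modules, tensor products included (Proposition 4). Fock modules are not needed, and the Serre relations follow from local finiteness.

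The path description in §5 follows the ideas of [FM, §3] and is proved here in full. Apart from elementary $U_q\mathfrak{sl}_2$ theory, the only outside result we use is the general form of $\ell$-weights of finite-dimensional modules, stated in §2.

## 2. Notation and statement

### The algebra

Fix $n\ge3$ and $q,d\in\mathbb C^\times$. Put $q_1=d/q$, $q_2=q^2$, $q_3=1/(dq)$, and assume that $q_1,q_2$ are multiplicatively independent. Write $[r]=(q^r-q^{-r})/(q-q^{-1})$ and $\delta(z)=\sum_{l\in\mathbb Z}z^l$. For *colours* $i,j\in\mathbb Z/n$ let
$$g_{ii}=z-q_2w,\qquad g_{i,i+1}=z-q_1w,\qquad g_{i,i-1}=d(z-q_3w),$$
and let $g_{ij}(z,w)=z-w$ otherwise.

The algebra $\mathcal E_n$ is generated by the coefficients of $E_i(z)=\sum_l E_{i,l}z^{-l}$, $F_i(z)=\sum_l F_{i,l}z^{-l}$ and $K_i^\pm(z)$. The $K_i^\pm(z)$ are mutually commuting power series in $z^{\mp1}$ with constant terms $K_i^{\pm1}$. The other relations are
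$$g_{ij}(z,w)K_i^\pm(z)E_j(w)+g_{ji}(w,z)E_j(w)K_i^\pm(z)=0,\tag{KE}$$
$$[E_i(z),F_j(w)]=\delta_{ij}\,\delta(z/w)\,\frac{K_i^+(z)-K_i^-(z)}{q-q^{-1}},\tag{EF}$$
$$g_{ij}(z,w)E_i(z)E_j(w)+g_{ji}(w,z)E_j(w)E_i(z)=0,\tag{EE}$$
$$\operatorname{Sym}_{z_1,z_2}\big(E_i(z_1)E_i(z_2)E_j(w)-[2]E_i(z_1)E_j(w)E_i(z_2)+E_j(w)E_i(z_1)E_i(z_2)\big)=0.\tag{S}$$
In (S), $j=i\pm1$. For $j\ne i,i\pm1$, (EE) is replaced by $[E_i(z),E_j(w)]=0$. The relations (KE), (EE), (S) are also imposed with $F$ in place of $E$ and with the coefficients $g_{ij}(z,w)$ and $g_{ji}(w,z)$ exchanged.

The automorphism $\sigma_a$ substitutes $z/a$ for $z$ in all currents. Tensor products are formed with
$$\Delta E_i=1\otimes E_i+E_i\otimes K_i^-,\qquad \Delta F_i=F_i\otimes1+K_i^+\otimes F_i,\qquad \Delta K_i^\pm=K_i^\pm\otimes K_i^\pm,$$
where every current has argument $z$. As usual, $\delta(a/z)f(z)$ means $\delta(a/z)f(a)$ for a rational function $f$ regular at $a$.

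A module is *thin* if it is a direct sum of one-dimensional joint eigenspaces $V_m$ of the $K_i^\pm(z)$. We call the eigenvalues $m$, the $\ell$-weights, simply *weights*. The currents of colour $i$ generate a quantum affine $\mathfrak{sl}_2$ subalgebra $\widehat U_i$. A module is *locally finite* if, for each $i$, it is a sum of countably many finite-dimensional type one $\widehat U_i$-modules.

### Points and monomials

A *point* is an element $p=(i,a)$ of the group $\mathbb Z/n\times\mathbb C^\times$, which we write additively. Its colour is $i$. Put
$$e_1=(1,q_1^{-1}),\qquad e_2=(-1,q_3^{-1}),\qquad e=e_1+e_2=(0,q^2).$$
A *sheet* is a coset of $\Lambda=\mathbb Ze_1+\mathbb Ze_2\cong\mathbb Z^2$. Every sheet contains a point $(0,a)$. The points $(0,a)$ and $(0,a')$ lie in different sheets exactly when $a/a'\notin q_1^{n\mathbb Z}q_2^{\mathbb Z}$. Such $a,a'$ are called *$n$-independent*.

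For an $n$-tuple $m=(m_j(z))$ of rational functions and $p=(i,a)$, write $m(p)=m_i(a)$. Let $Y_p$ be the tuple with $i$-th entry $\psi(a/z)$ and all other entries $1$, where
$$\psi(t)=\frac{q-q^{-1}t}{1-t},\qquad\text{so that}\quad \psi(t)\,\psi(q^2/t)=1.$$
A *monomial* is a finite product $m=\prod_pY_p^{k(p)}$ with integer exponents. Since $Y_p$ has its only pole at $p$ and its only zero at $p-e$, the order of the pole of $m$ at $p$ is $k(p)-k(p+e)$. In particular $m$ determines $k$.

We use the following result of Frenkel and Reshetikhin [FR], also recalled in [MY, §2.3]. *On a finite-dimensional type one $\widehat U_i$-module, each joint eigenvalue of $K_i^+(z),K_i^-(z)$ consists of the expansions at $\infty$ and $0$ of a finite product of functions $\psi(a/z)^{\pm1}$.* Thus the weights of a locally finite module are monomials. We denote the two expansions of $m_i$ by $m_i^\pm$.

Put $A_p=Y_pY_{p+e}Y_{p+e_1}^{-1}Y_{p+e_2}^{-1}$. For $p=(i,a)$, substitution gives
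$$(A_p)_j(z)=-\frac{g_{ij}(a,z)}{g_{ji}(z,a)}.\tag{1}$$
The $A_p$ are multiplicatively independent. Indeed, if $p$ is lexicographically first in its sheet among the points with $c(p)\neq0$, then $\prod_b A_b^{c(b)}$ has exponent $c(p)$ at $p$.

For $p=(i,a)$ put $\rho_p(m)=(q-q^{-1})^{-1}\operatorname{res}_{z=a}m_i(z)\,dz/z$. If the poles of $m_i$ are simple, partial fractions give
$$\frac{m_i^+(z)-m_i^-(z)}{q-q^{-1}}=\sum_{p=(i,a)}\rho_p(m)\,\delta(a/z).\tag{2}$$
A multiple pole at $a$ contributes $\sum_lP(l)(a/z)^l$ with a nonconstant polynomial $P$. So the left side is a finite combination of delta functions only if all poles are simple.

### Flips

A monomial is *thin* if its exponents lie in $\{0,\pm1\}$ and its poles are simple. Consider two moves, called *flips*:

- if $(k(p),k(p+e))=(1,0)$, we may *lower* $m$ at $p$ to $mA_p^{-1}$;
- if $(k(p),k(p+e))=(0,-1)$, we may *raise* $m$ at $p$ to $mA_p$.

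These are the expansions of [FM], adapted from the algorithm of [FrM]. They are inverse to each other. A thin monomial admits exactly one flip at each pole and none elsewhere. A *thin class* is an equivalence class under flips all of whose members are thin.

### Chains

Draw $\Lambda$ with $e_1$ pointing east and $e_2$ pointing south. A *chain* is a two-sided infinite lattice path with steps east and north and with a finite nonzero number of turns. A *family* is a finite set of vertex-disjoint chains.

The monomial of a family has exponent $+1$ (a *plus*) at each vertex where a chain uses the east and south edges. It has exponent $-1$ (a *minus*) where a chain uses the west and north edges. All other exponents are $0$.

The *ray configuration* of a family is the set of pairs (initial ray, final ray) of its chains, where rays differing by a finite segment are identified. Let $\mathcal S(R)$ be the set of monomials of all families with ray configuration $R$.

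**Theorem** (Freitas–Mukhin).

**(a)** *For each ray configuration $R$ there is, up to isomorphism, exactly one irreducible thin locally finite module $M(R)$ with set of weights $\mathcal S(R)$. It is called a chain module.*

**(b)** *Let $R_1,\dots,R_s$ be nonempty and let $a_1,\dots,a_s$ be pairwise $n$-independent. Then*
$$\sigma_{a_1}M(R_1)\otimes\cdots\otimes\sigma_{a_s}M(R_s)$$
*is a well-defined irreducible thin locally finite module. Every nontrivial irreducible thin locally finite module is isomorphic to one of these.*

**(c)** *Two such products are isomorphic if and only if their factors agree up to isomorphism and permutation.*

## 3. One weight determines the module

In Lemmas 1 and 2, $V$ is thin and locally finite. The first step of Lemma 1 is the argument of [MY, Proposition 3.3].

**Lemma 1.** *There are operators $E_p,F_p$ on $V$, only finitely many of them nonzero on any given vector, such that $E_pV_m\subset V_{mA_p}$, $F_pV_m\subset V_{mA_p^{-1}}$ and*
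$$E_i(z)=\sum_{p=(i,a)}\delta(a/z)E_p,\qquad F_i(z)=\sum_{p=(i,a)}\delta(a/z)F_p.\tag{3}$$
*Every weight $m$ has simple poles, $E_p^2=0$, and*
$$[E_p,F_b]=\delta_{pb}\,\rho_p(m)\quad\text{on }V_m.\tag{4}$$

*Proof.* Let $\xi(w)\ne0$ be the matrix entry of $E_i(w)$ from $V_m$ to $V_t$. By (KE),
$$\big(g_{ji}(z,w)\,t_j^+(z)+g_{ij}(w,z)\,m_j^+(z)\big)\,\xi(w)=0\quad\text{for all }j.$$
For $j=i$ the bracket is $z(t_i^+-q^2m_i^+)-w(q^2t_i^+-m_i^+)$, which is nonzero since $q^4\ne1$. So a nonzero polynomial in $w$ of degree at most one annihilates $\xi$. Hence $\xi$ is a multiple of $\delta(a/w)$ for some $a\ne0$. Setting $w=a$ and using (1) gives $t=mA_{(i,a)}$.

The argument for $F_i$ is the same, so (3) holds. The finiteness follows by applying $E_{i,0}$ and $F_{i,0}$ to a weight vector.

Now apply (EF) to $V_m$ and separate the weight components, using the independence of the $A_p$. The component of weight $mA_pA_b^{-1}$ with $p\ne b$ gives $[E_p,F_b]=0$. The component of weight $m$ expresses the left side of (2) as $\sum_p\delta(a/z)[E_p,F_p]$. So the poles are simple and (4) holds. Finally, the component of weight $mA_p^2$ in (EE) gives $2a(1-q^2)E_p^2=0$. ∎

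**Lemma 2.** *The set of weights of $V$ is a union of thin classes. On $V_m$ we have*
$$F_pE_p=\begin{cases}-\rho_p(m)&\text{if }m\text{ can be raised at }p,\\ 0&\text{otherwise.}\end{cases}\tag{5}$$

*Proof.* Fix a weight $m$ and a colour $i$. Let $T$ be the finite set of weights $t$ with $V_t\subset\widehat U_iV_m$. By (3) and a Vandermonde determinant, $\widehat U_iV_m$ is stable under the $E_b,F_b$ of colour $i$. So (4) gives:

$(*)$ If $t\in T$ has a pole at a point $b$ of colour $i$, then $tA_b\in T$ or $tA_b^{-1}\in T$.

Suppose some member of $T$ has an exponent $\ge2$ at a point $p$ of colour $i$. As $T$ is finite, we can choose $p$ so that no member of $T$ has an exponent $\ge2$ at $p+e,p+2e,\dots$.

Poles are simple, so exponents drop by at most one at each step in the direction $e$. Thus, if $t\in T$ has exponent $\ge2$ at $p$, its exponents at $p,p+e,\dots$ begin
$$2,\ \underbrace{1,\dots,1}_{r},\ 0\qquad\text{with } r\ge1.$$
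Choose $t$ with $r$ minimal. Then $b=p+re$ is a pole of $t$. But $tA_b$ has exponent $2$ at $b$, and $tA_b^{-1}$ has a shorter run of ones. Neither lies in $T$, contradicting $(*)$.

Reversing the signs of the exponents and of $e$ excludes exponents $\le-2$. So every weight is thin.

If $m$ can be lowered at $p$, then $mA_p$ has an exponent $2$. Hence $E_pV_m=0$, and (4) gives $F_pV_m\ne0$. If $m$ can be raised at $p$, then likewise $F_pV_m=0$, and (4) gives $F_pE_p=-\rho_p(m)\ne0$ on $V_m$. This proves that the weights are closed under flips, and it proves (5) at the poles of $m$.

At any other point, $F_pE_p$ and $E_pF_p$ act on $V_m$ by the same scalar $c$. Then $c^2=F_pE_p^2F_p=0$. ∎

**Proposition 3.** *Two irreducible thin locally finite modules with a common weight are isomorphic.*

*Proof.* Let the modules be $V$ and $V'$. The right sides of (4) and (5) do not depend on the module, so both identities hold on each space $V_t\oplus V'_t$.

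Call a word in the $E_p,F_p$ *balanced* if each $E_p$ occurs as often as $F_p$. We show by induction on length that a balanced word acts on each $V_t\oplus V'_t$ as a scalar.

By (4), exchanging adjacent letters $E_p$ and $F_b$ changes the action by a multiple of a shorter balanced word. So we may assume that the word is $F_{b_1}\cdots F_{b_s}E_{p_1}\cdots E_{p_s}$. By further such exchanges, move $F_{b_s}$ to the right until it stands just before a letter $E_{b_s}$. By (5) this pair can be replaced by a scalar. This leaves a shorter balanced word and completes the induction.

Take nonzero $v\in V_m$ and $v'\in V'_m$ of a common weight $m$. Let $N\subset V\oplus V'$ be spanned by all words applied to $(v,v')$. By (3), $N$ is a submodule. Only balanced words preserve the weight, so $N_m=\mathbb C(v,v')$. Hence $N$ contains neither $V$ nor $V'$. By irreducibility, both projections $N\to V$ and $N\to V'$ are isomorphisms. ∎

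This reduction of balanced words is familiar from twisted generalized Weyl algebras, whose degree zero part is the base ring; see [MT] and [FH, §8].

## 4. Every thin class carries a module

Let $\mathcal S$ be a thin class. Its members are supported on a fixed finite set of sheets. Order these sheets arbitrarily. Within a sheet, put $p<p+xe_1+ye_2$ if $(x-y,x)$ is lexicographically positive. Comparing sheets first, we get a total order on their points in which $p+e$ is the successor of $p$.

For $m=\prod_r Y_r^{k(r)}$ define
$$\varepsilon_p(m)=\prod_{r>p+e}Y_r(p)^{k(r)},\qquad \varphi_p(m)=\prod_{r<p}Y_r(p)^{k(r)}.$$
These are nonzero complex numbers, multiplicative in $m$. The idea of splitting a weight along a total order comes from [JM] and [FM, §6], where it is applied to the factors $A_p$. We apply it to the finitely many factors $Y_r$.

Let $V(\mathcal S)$ have basis $(v_m)_{m\in\mathcal S}$. Put
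$$K_i^\pm(z)v_m=m_i^\pm(z)v_m,\qquad E_pv_m=\varepsilon_p(m)\,v_{mA_p},\qquad F_pv_m=\varphi_p(m)\,v_{mA_p^{-1}}.\tag{6}$$
Here $E_pv_m$ is taken to be $0$ unless $m$ can be raised at $p$, and $F_pv_m$ is taken to be $0$ unless $m$ can be lowered at $p$. Define the currents by (3).

**Proposition 4.** *$V(\mathcal S)$ is an irreducible thin locally finite $\mathcal E_n$-module.*

*Proof.* The relations among the $K_i^\pm$ are clear. Relation (KE) and its $F$-version follow from (1).

**Quadratic relations.** For $p=(i,a)$ and $b=(j,c)$ write $g(p,b)=g_{ij}(a,c)$. By (2), it suffices to prove (4) and
$$g(p,b)E_pE_b+g(b,p)E_bE_p=0,\qquad g(b,p)F_pF_b+g(p,b)F_bF_p=0,\tag{7}$$
together with $[E_p,E_b]=[F_p,F_b]=0$ when $j\ne i,i\pm1$.

*Case 1: $b=p$.* Clearly $E_p^2=F_p^2=0$. If $m$ has no pole at $p$, both operators kill $v_m$. Otherwise, since $\varepsilon_p(A_p)=\varphi_p(A_p)=1$,
$$[E_p,F_p]v_m=\pm\,\varepsilon_p(m)\varphi_p(m)\,v_m.$$
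The sign is $+$ if $m$ can be lowered at $p$ and $-$ if it can be raised. This scalar equals $\rho_p(m)$, because $\rho_p(Y_p)=1$ and $\rho_p(Y_{p+e}^{-1})=-1$.

*Case 2: $b-p\in\{\pm e_1,\pm e_2,\pm e\}$.* Exchanging $p$ and $b$ if necessary, assume $b-p\in\{e_1,e_2,-e\}$. Then $g(p,b)=0$, $A_b$ has a pole at $p$, and $A_p^{-1}$ has a pole at $b$.

So a member of $\mathcal S$ with poles at both $p$ and $b$ can be neither raised at $b$ nor lowered at $p$, as either flip would create a double pole. If one of the products
$$E_bE_p,\quad F_pF_b,\quad E_pF_b,\quad F_bE_p,\quad E_bF_p,\quad F_pE_b$$
were nonzero, its intermediate monomial would have both poles and admit one of those two flips. So all six vanish, which gives (4) and (7).

*Case 3: all other pairs.* A flip at $b$ does not change the exponents at $p$ and $p+e$, and vice versa. So flips at $p$ and $b$ can be made in both orders or in neither, and only the coefficients need comparing.

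The reflection $r\mapsto r'=p+b+e-r$ matches the four factors of $A_b$ with those of $A_p$ and preserves exponents. We have $r>p+e$ if and only if $r'<b$. In that case $Y_r(p)Y_{r'}(b)=1$, because $\psi(t)\psi(q^2/t)=1$. Therefore
$$\varepsilon_p(A_b)\,\varphi_b(A_p)=1,$$
which says that $E_pF_b=F_bE_p$. The same identity, used for both $(p,b)$ and $(b,p)$, gives
$$\frac{\varepsilon_p(A_b)}{\varepsilon_b(A_p)}=\frac{\varphi_p(A_b)}{\varphi_b(A_p)}=\varepsilon_p(A_b)\,\varphi_p(A_b)=A_b(p).$$
Hence $E_pE_b=A_b(p)E_bE_p$ and $F_bF_p=A_b(p)F_pF_b$. By (1), $g(p,b)A_b(p)=-g(b,p)$, and $A_b(p)=1$ when $j\ne i,i\pm1$. This proves the quadratic relations.

**Local finiteness.** Fix $m\in\mathcal S$ and a colour $i$. Let $L$ be the finite set of points $p$ of colour $i$ with $k(p)=1$ or $k(p+e)=-1$. These two alternatives exclude each other. A flip of colour $i$ occurs at some $p\in L$, preserves $L$, and switches the alternative at $p$ only. So lowerings and raisings at each $p$ alternate, and flips of colour $i$ lead from $m$ to at most $2^{|L|}$ monomials. Also $\mathcal S$ is countable, and $K_i$ is diagonal with eigenvalues in $q^{\mathbb Z}$.

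**Serre relations.** The zero modes are treated as in [KMPY, Appendix B]. Put $E=E_{i,0}$, $F=F_{i,0}$, $X=E_{j,0}$ with $j=i\pm1$, and
$$Z=E^2X-[2]EXE+XE^2.$$
Under $E,F,K_i$, our space is a sum of finite-dimensional type one $U_q\mathfrak{sl}_2$-modules. We have $[X,F]=0$ and $K_iXK_i^{-1}=q^{-1}X$. So on the eigenspace $K_i=q^r$,
$$[Z,F]=\big([r+1]+[r-1]-[2][r]\big)EX+\big([r+2]+[r]-[2][r+1]\big)XE=0.$$

Let $v$ be a $U_q\mathfrak{sl}_2$ highest vector with $K_iv=q^rv$. Then $F^{r+1}Zv=ZF^{r+1}v=0$. But $Zv$ lies in the eigenspace $K_i=q^{r+3}$, on which $F^{r+1}$ is injective. So $Zv=0$. The vectors $F^lv$, over all such $v$, span the space. Hence $Z=0$.

Now substitute (3) into (S), and let $p=(i,a)$, $p'=(i,a')$, $b=(j,c)$. By the independence of the $A$'s, the coefficient of $\delta(a/z_1)\delta(a'/z_2)\delta(c/w)$ is a constant times the component of $Z$ that multiplies weights by $A_pA_{p'}A_b$. So it vanishes, and (S) holds. The $F$-version follows by exchanging $E$ with $F$ and $K_i$ with $K_i^{-1}$.

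**Irreducibility.** The module is thin by construction, so every submodule is spanned by basis vectors. Flips connect $\mathcal S$ and have nonzero coefficients. ∎

## 5. Thin classes are given by rays

**Proposition 5.** *The map $R\mapsto\mathcal S(R)$ is a bijection from ray configurations onto thin classes supported on $\Lambda$.*

*Proof.* Write $(x,y)$ for $xe_1+ye_2$. Define the *drawing* of a monomial with exponents in $\{0,\pm1\}$ as follows. From each plus draw lines east and south, and from each minus draw lines west and north. Each line runs to the next nonzero exponent, or to infinity if there is none.

The drawing of the monomial of a family is that family. So the sets $\mathcal S(R)$ are pairwise disjoint.

**Step 1: $\mathcal S(R)$ consists of thin monomials and is closed under flips.** Suppose a chain of a family has a plus at $p$. It then occupies $p+e_1$ and $p+e_2$. A chain through $p+e$ is a different chain, so it must have a plus there.

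Thus $k(p+e)\ne-1$, and the monomial is thin. Moreover, it can be lowered at $p$ exactly when $p+e$ is vacant. In that case, rerouting the chain through $p+e$ instead of $p$ multiplies the monomial by $A_p^{-1}$ and keeps the rays. Raising is symmetric.

**Step 2: $\mathcal S(R)$ is a single class.** We use the standard height function argument (cf. [T]). A chain has exactly one vertex on each diagonal $x-y=u$. Let $\gamma(u)$ be the value of $x+y$ at that vertex. Then $\gamma(u+1)=\gamma(u)\pm1$ and $\gamma(u)\equiv u \pmod 2$. The pluses are the local minima of $\gamma$, and lowering adds $2$ at one of them.

Two families with the same rays are given by functions $\gamma_1<\dots<\gamma_N$ and $\gamma'_1<\dots<\gamma'_N$ for which
$$D=\sum_{j,u}|\gamma_j(u)-\gamma'_j(u)|$$
is finite. If $D>0$, we may assume that $\gamma_j(u)<\gamma'_j(u)$ for some pair $(j,u)$. Among these pairs take $j$ largest, and then $\gamma_j(u)$ smallest.

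Then $u$ is a local minimum of $\gamma_j$, since a neighbour with a smaller value would be another such pair. If $j<N$, we also have
$$\gamma_j(u)+2\le\gamma'_j(u)<\gamma'_{j+1}(u)\le\gamma_{j+1}(u).$$
So lowering at this vertex is allowed, and it decreases $D$. Induction on $D$ finishes this step.

**Step 3: every member of a thin class comes from a family.** The maps $k(x,y)\mapsto k(y,x)$ and $k(x,y)\mapsto-k(-x,-y)$ carry thin classes to thin classes. We use these symmetries freely.

Given a plus at $p$, let $p,p+e,\dots,p+re$ be the maximal run of pluses starting at $p$. By thinness, the run is followed by a zero. To *push* the plus, lower at $p+re,\dots,p+e,p$ in turn. This transfers one unit of exponent from $p$ to $p+e_1$. All other changes lie strictly south of $p$ and at most $r+1$ columns east of $p$.

*Nonzero exponents alternate in every row and column.* Suppose two pluses in a row are separated only by zeros. Pushing the western one repeatedly produces an exponent $2$, which is impossible. The other cases follow by symmetry.

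*A horizontal and a vertical line of the drawing never cross at a vertex of exponent zero.* Suppose they cross at $(0,0)$. Up to symmetry, there are two cases.

- *The lines come from pluses at $(-s,0)$ and $(0,-t)$.* Push the first plus to $(0,0)$. This violates alternation in column $0$.

- *The lines come from a plus at $p=(-s,0)$ and a minus at $(0,t)$, with $1\le s\le t$.* Choose such a configuration in the class with $s$ minimal. There is no plus at $p+se=(0,s)$, so the run starting at $p$ has $r\le s-1$. If $r<s-1$, a push leaves column $0$ unchanged and decreases $s$, against minimality. So $r=s-1$. Then $(0,s)$ follows the run and has exponent zero, whence $s<t$. Lowering at $p+re$ puts a minus at $(0,s)$ and changes nothing further south. This violates alternation in column $0$.

By alternation, the drawing uses exactly the east and south edges at a plus, and exactly the west and north edges at a minus. At every other vertex it goes straight through or is absent. So the drawing is a family with the given monomial. By Steps 1 and 2, the class of this monomial is some $\mathcal S(R)$. ∎

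## 6. Proof of the theorem

Let $V$ be irreducible, thin and locally finite, and let $m$ be any weight of $V$. By Lemma 2, the class $\mathcal S$ of $m$ is thin. By Propositions 4 and 3, $V\cong V(\mathcal S)$. Distinct classes give modules with distinct weights. Hence:

> *The map $\mathcal S\mapsto V(\mathcal S)$ is a bijection from thin classes onto isomorphism classes of irreducible thin locally finite modules.*

By Proposition 3, the isomorphism class of $V(\mathcal S)$ does not depend on the chosen order of sheets. Together with Proposition 5, the bijection proves (a), with $M(R)=V(\mathcal S(R))$.

Flips on different sheets are independent. So the thin classes are exactly the products $\mathcal S=\mathcal S_1\cdots\mathcal S_s$ of thin classes $\mathcal S_j\ne\{1\}$ on distinct sheets, and $\mathcal S$ determines its factors up to order. The empty product gives the trivial module.

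Choose a point $(0,a_j)$ in the $j$-th sheet. The sheets are distinct exactly when the $a_j$ are pairwise $n$-independent. By Proposition 5, the possible $\mathcal S_j$ are the translates by $(0,a_j)$ of the sets $\mathcal S(R_j)$ with $R_j$ nonempty. Twisting by $\sigma_{a_j}$ performs this translation in (3) and (6). So $V(\mathcal S_j)=\sigma_{a_j}M(R_j)$.

Order the sheets as $1,\dots,s$. Write $m=m^{(1)}\cdots m^{(s)}$ with $m^{(l)}\in\mathcal S_l$. For $p$ in the $j$-th sheet,
$$\varepsilon_p(m)=\varepsilon_p(m^{(j)})\prod_{l>j}m^{(l)}(p),\qquad \varphi_p(m)=\varphi_p(m^{(j)})\prod_{l<j}m^{(l)}(p).$$
These are exactly the coefficients prescribed by the coproduct. So the tensor product is well defined, and $v_m\mapsto v_{m^{(1)}}\otimes\cdots\otimes v_{m^{(s)}}$ is an isomorphism
$$V(\mathcal S)\cong\sigma_{a_1}M(R_1)\otimes\cdots\otimes\sigma_{a_s}M(R_s).$$
Parts (b) and (c) now follow from the bijection and the uniqueness of the factors $\mathcal S_j$. ∎

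## 7. Comparison with the conventions of Freitas and Mukhin

The two remarks below match our modules with those of [FM]. They are not used above.

**Labels.** Our $Y_{(i,a)}$ is the variable $\boldsymbol i_{a/q}$ of [FM], and our vertex $(x,y)$ is their corner $(x-\frac12,y-\frac12)$.

Chains $\gamma_1,\dots,\gamma_N$ can be made disjoint without changing their rays if and only if, after renumbering, $\gamma_1<\dots<\gamma_N$ near both ends. For sufficiency, replace $\gamma_{j+1}$ by $\max(\gamma_{j+1},\gamma_j+2)$ for $j=1,2,\dots$ in turn. In this order, horizontal initial rays precede vertical ones, vertical final rays precede horizontal ones, and parallel rays are ordered by their coordinate. So a family consists of $hv$ chains, then either $vv$ or $hh$ chains, then $vh$ chains. These are the conditions of [FM, Lemma 3.5]. The sets $\mathcal S(R)$ are their nonempty sets $\mathcal V^{\tilde\lambda,\tilde\mu,\tilde\nu}_{\lambda,\mu,\nu}$ and $\mathcal H^{\tilde\lambda,\tilde\mu,\tilde\nu}_{\lambda,\mu,\nu}$.

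**The tensor model.** In [FM], a chain module is realized as the span $U$ of the disjoint tuples in a tensor product of one-chain modules, listed from south-east to north-west. The argument of §4 also shows that $U$ is a module.

The coproduct multiplies the coefficient of a lowering at $p$ by the value at $p$ of the monomials of the chains further south-east. These chains avoid $p$ and can pass through $p+e$ only with a plus. So the factor is finite, and it vanishes exactly when the move would make two chains meet. Raising is symmetric. Thus $E_p,F_p$ act on $U$ by flips with nonzero coefficients.

Only Cases 1 and 3 of Proposition 4 depend on the values of these coefficients. Case 1 holds because $\rho_p(mm')=\rho_p(m)\,m'(p)$ when $m$ has a simple pole at $p$ and $m'$ is regular there. Case 3 is inherited from a tensor factor when both flips move the same chain, and otherwise follows from $A_b(p)A_p(b)=1$. So $U$ is an irreducible thin locally finite module, and $U\cong M(R)$ by Proposition 3.
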